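\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\tor}{\mathbb{T}^2}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of the Bernoulli Property for a Family of\\ Non-Monotonic Toral Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bernoulli property for the piecewise linear toral maps of Myers Hill, Sturman and Wilson, which interpolate between Arnold's Cat Map and the map of Cerbelli and Giona. The original proof treats two parameter windows separately, growing local manifolds until they intersect. We instead use one estimate, the exponential decay of the Green's function of the linearised recurrence. It shows first that the boundary of an invariant set has finite length, and then that this length is zero. The proof needs no numerical verification, and it enlarges both windows until only two parameter values between the two classical maps are left undecided.
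\end{abstract}

\section{Introduction}

Compositions of shears are among the simplest area-preserving systems with chaotic behaviour, and they are standard models for the stirring of a fluid. A much studied class consists of the maps
\begin{equation}\label{eq:H}
H(x,y)=\bigl(x+f(y),\;y+x+f(y)\bigr) \bmod 1
\end{equation}
of the torus $\tor$, whose ergodic properties depend on the shear profile $f$.

The profile $f(y)=y$ gives the Cat Map, which is Bernoulli. Changing the slope to a positive non-integer gives a discontinuous sawtooth map, which is still ergodic \cite{V92}. Non-monotonic profiles are harder to treat, because unstable curves fold back on themselves and may become long without spreading over the torus. The piecewise linear standard map, for example, is mixing for strong shears but can have elliptic islands for weak ones \cite{W81,LW95}. The symmetric tent profile of Cerbelli and Giona \cite{CG05} is a special case which can be analysed through a finite Markov partition \cite{M06}.

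Myers Hill, Sturman and Wilson \cite{MSW22} introduced a family of asymmetric tents joining the Cat Map to the Cerbelli--Giona map, and proved the Bernoulli property on two parameter windows (see also \cite{MH22}). Their proof combines the theory of Katok and Strelcyn \cite{KS86} with invariant cones, growth lemmas for local manifolds, and explicit polygons which force the images of these manifolds to meet. Each window has its own constructions, and the final inequalities are solved numerically.

Here we keep the Katok--Strelcyn theory and replace the rest of the argument. We take from \cite{MSW22} the observation that no orbit spends three consecutive steps on the decreasing part of the tent, and reprove it below. Several other ideas are borrowed. Green's functions were used for cat and sawtooth maps by Percival and Vivaldi \cite{PV87}. The equivalence between hyperbolicity of a twist map and invertibility of its linearised recurrence is due to Aubry, MacKay and Baesens \cite{AMB92}, and the decay of inverses of band matrices by polynomial approximation to Demko, Moss and Smith \cite{DMS84}. Lemma \ref{lem:shift} is a finite-time, quantitative form of Hopf's argument \cite{H39}, and its exceptional set is estimated much as short local manifolds are in Sinai's method \cite{LW95}. Bounded variation is a classical tool for piecewise expanding maps \cite{LY73}. We have not found elsewhere its use in section \ref{sec:erg} to obtain global ergodicity.

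Section \ref{sec:statement} states the result and section \ref{sec:outline} reduces it to two properties, which are proved in sections \ref{sec:hyp} and \ref{sec:erg}. Section \ref{sec:bern} completes the proof, and section \ref{sec:final} discusses the remaining parameters.

\section{Statement of Results}\label{sec:statement}

Let $0<\eta<\frac12$ and let $f$ be the continuous function on $\mathbb{T}=\mathbb{R}/\Z$ given by
\[
f(y)=\begin{cases} y/(1-\eta) & \text{for } 0\le y\le 1-\eta,\\ (1-y)/\eta & \text{for } 1-\eta\le y\le 1.\end{cases}
\]
The map $H$ in (\ref{eq:H}) is then a bi-Lipschitz homeomorphism of $\tor$ preserving Lebesgue measure $\mu$. Put $\eta_*=\frac18(9-\sqrt{33})\approx0.407$.

\begin{thm}\label{thm:main}
If $0<\eta<\frac13$ or $\eta_*<\eta<\frac12$, then $(H,\mu)$ is Bernoulli.
\end{thm}

This contains the main theorem of \cite{MSW22}, which covers $0<\eta<\eta_1\approx0.324$ and $0.415\approx\eta_2\le\eta<\eta_3\approx0.491$. The intervals in Theorem \ref{thm:main} are those on which non-zero Lyapunov exponents were established there. Until section \ref{sec:final} we fix $\eta$ in one of them. Constants may depend on $\eta$.

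\section{Proof Outline}\label{sec:outline}

Apart from Oseledets' theorem \cite{O68}, the only result we quote from smooth ergodic theory is the following decomposition, which also underlies the proof in \cite{MSW22}. It is \cite[Part II, Theorem 13.1]{KS86}, with the passage from the K-property to the Bernoulli property given in \cite{CH96,OW98}. It is stated in this form in \cite[section 4]{SS14}.

\begin{thm}[Katok and Strelcyn]\label{thm:KS}
Let $T$ be an invertible $\mu$-preserving map of $\tor$. Suppose that $T$ is a $C^2$ diffeomorphism from the complement of a closed set $S$ onto its image, that $DT$ and $(DT)^{-1}$ are bounded, and that for some $C_0,\alpha,\beta>0$:
\begin{description}
\item[(KS1)] the $\varepsilon$-neighbourhood of $S$ has measure at most $C_0\varepsilon^\alpha$ for all $\varepsilon>0$;
\item[(KS2)] $\|D^2_zT\|\le C_0\,d(z,S)^{-\beta}$ for all $z\notin S$;
\item[(KS3)] the Lyapunov exponents of $T$ are non-zero almost everywhere.
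\end{description}
Then, modulo null sets, $\tor$ is a disjoint union of at most countably many invariant sets of positive measure. Each of these splits into finitely many sets $X_1,\dots,X_k$ which $T$ permutes cyclically, and $T^k|_{X_j}$ is Bernoulli.
\end{thm}

For $T=H$ we take $S$ to be the two circles $y=0$ and $y=1-\eta$. Away from them $H$ is locally affine, with just two derivative matrices, so every hypothesis except \textbf{(KS3)} is immediate. The theorem gives no control of the number of pieces. We therefore have two things to prove: \textbf{(KS3)}, and the ergodicity of every power of $H$.

Both follow from Proposition \ref{prop:green}, which says that the linear response of an orbit to a single kick decays exponentially in both directions of time. For ergodicity we use it twice. It first shows that a horizontal translation by $h$ changes an invariant set by measure $O(|h|)$, so that the derivative of its indicator function is a finite measure. Transported by the dynamics, these measures form a bounded solution of the linearised recurrence, and the same estimate forces such a solution to vanish.

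\section{Establishing Hyperbolicity}\label{sec:hyp}

For $z\in\tor$ and $n\in\Z$ write $z_n=(x_n,y_n)=H^n(z)$. Then $x_n=y_n-y_{n-1}$ and
\begin{equation}\label{eq:rec}
y_{n+1}-2y_n+y_{n-1}=f(y_n) \pmod 1.
\end{equation}
Let $B\subset\mathbb{T}$ be the open arc $(1-\eta,1)$, and set
\[
a=2+\frac1{1-\eta}>2,\qquad b=\frac1\eta-2>0,\qquad
\tau(y)=\begin{cases}a&\text{for } y\notin B,\\-b&\text{for } y\in B,\end{cases}
\]
so that $\tau=2+f'$ except at the corners $0$ and $1-\eta$. Since $a(1-b)-2=(-4\eta^2+9\eta-3)/(\eta(1-\eta))$, our two parameter intervals are described by
\begin{equation}\label{eq:windows}
0<\eta<\tfrac13\iff b>1,\qquad\qquad \eta_*<\eta<\tfrac12\iff a(1-b)>2.
\end{equation}
The \emph{itinerary} of $z$ is the sequence $t_n(z)=\tau(y_n)$. Call a sequence $t\in\{a,-b\}^\Z$ \emph{admissible} if no three consecutive terms equal $-b$.

\begin{lemma}\label{lem:adm}
The itinerary of every point $z\in\tor$ is admissible.
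\end{lemma}

\begin{proof}
Suppose $y_{n-1},y_n\in B$, and represent both in $(-\eta,0)$. Then $f(y_n)=-y_n/\eta$, so (\ref{eq:rec}) gives $y_{n+1}=-by_n-y_{n-1}$. This lies in $(0,(b+1)\eta)=(0,1-\eta)$, hence outside $B$.
\end{proof}

To an admissible $t$ we attach the linearisation of (\ref{eq:rec}),
\[
(Jv)_n=t_nv_n-v_{n-1}-v_{n+1},
\]
which is a bounded self-adjoint operator on the real space $\ell^2(\Z)$. Let $\delta$ be the sequence with $\delta_0=1$ and all other terms zero.

\begin{prop}\label{prop:green}
There are $C>0$ and $0<\rho<1$ such that, for every admissible $t$, the operator $J$ is invertible and its Green's function $g=J^{-1}\delta$ satisfies $|g_n|\le C\rho^{|n|}$ for all $n$.
\end{prop}

The next lemma is the only step in which the two parameter intervals are distinguished.

\begin{lemma}\label{lem:gap}
There is $c>0$ such that $\|Jv\|\ge c\|v\|$ for all admissible $t$ and all $v\in\ell^2(\Z)$.
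\end{lemma}

\begin{proof}
Let $Q(v)=\langle Jv,v\rangle=\sum t_nv_n^2-2\sum v_nv_{n+1}$. It suffices to find an orthogonal splitting $\ell^2=V_+\oplus V_-$ with $\pm Q(v)\ge c\|v\|^2$ on $V_\pm$. Indeed, for $v=v_++v_-$ we then have
\[
\|Jv\|\,\|v\|\ge\langle Jv,v_+-v_-\rangle=Q(v_+)-Q(v_-)\ge c\|v\|^2.
\]
Call a maximal run of indices with $t_n=-b$ a \emph{block}. Each block has length one or two.

Suppose $b>1$. Let $V_-$ consist of the sequences supported on the blocks, and $V_+$ of those vanishing on the blocks. The inequality $2|v_nv_{n+1}|\le v_n^2+v_{n+1}^2$ gives $Q(v)\ge(a-2)\|v\|^2$ on $V_+$. It gives $Q(v)\le-(b-1)\|v\|^2$ on $V_-$, because an index has at most one neighbour in its block.

Suppose $a(1-b)>2$. Let $V_-$ consist of the sequences supported on the blocks and constant on each block. There $v_nv_{n+1}\ge0$, so $Q(v)\le-b\|v\|^2$. The orthogonal complement $V_+$ consists of the sequences with sum zero on each block. For $v\in V_+$, cut the sum $Q(v)$ at every index with $t_n=a$, sharing the term $av_n^2$ equally between the two sides. From one cut to the next the values of $v$ read $(p,q)$, $(p,0,q)$ or $(p,w,-w,q)$, and the respective contributions to $Q(v)$ are
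\[
\tfrac a2(p^2+q^2)-2pq,\qquad \tfrac a2(p^2+q^2),\qquad
\bigl[\tfrac a2p^2-2pw+(1-b)w^2\bigr]+\bigl[\tfrac a2q^2+2qw+(1-b)w^2\bigr].
\]
These three forms are positive definite, since $a>2$ and $\frac a2(1-b)>1$. Summing over the pieces gives $Q(v)\ge c\|v\|^2$ on $V_+$, with $c>0$ independent of $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:green}]
Let $M=a+b+2>\|J\|$ and $\rho=(1-c^2/M^2)^{1/2}$. By Lemma \ref{lem:gap}, the self-adjoint operator $P=I-M^{-2}J^2$ satisfies $0\le P\le\rho^2I$. Hence $J$ is invertible, with
\[
J^{-1}=M^{-2}\sum_{j\ge0}JP^j,\qquad \|JP^j\|\le M\rho^{2j}.
\]
Since $JP^j$ is a polynomial of degree $2j+1$ in the tridiagonal matrix $J$, we have $(JP^j\delta)_n=0$ unless $2j+1\ge|n|$. Therefore $|g_n|\le M^{-1}\rho^{|n|-1}/(1-\rho^2)$.
\end{proof}

\begin{cor}\label{cor:liouville}
Let $t$ be admissible. If a real sequence $v$ satisfies $v_{n+1}+v_{n-1}=t_nv_n$ for all $n\in\Z$, and $\sum\rho^{|n|}|v_n|<\infty$, then $v_0=0$.
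\end{cor}

\begin{proof}
We have $v_0=\sum(Jg)_nv_n=\sum g_n(t_nv_n-v_{n-1}-v_{n+1})=0$, all the sums being absolutely convergent.
\end{proof}

\begin{prop}\label{prop:lyap}
The Lyapunov exponents of $H$ are non-zero almost everywhere.
\end{prop}

\begin{proof}
Almost every orbit avoids $S$. For such an orbit let $v_n$ be the $y$-component of $DH^n_z(0,1)^T$. Then $v_0=1$, and differentiating (\ref{eq:rec}) gives $v_{n+1}+v_{n-1}=t_n(z)v_n$. As $\det DH=1$, the exponents have the form $\pm\lambda(z)$. By Oseledets' theorem for invertible maps, at almost every $z$ with $\lambda(z)=0$ the norm $\|DH^n_z\|$ grows subexponentially as $n\to\pm\infty$. At such a point $\sum\rho^{|n|}|v_n|<\infty$, contradicting Corollary \ref{cor:liouville}.
\end{proof}

\section{Establishing Ergodicity}\label{sec:erg}

\begin{prop}\label{prop:erg}
The map $H^k$ is ergodic for every $k\ge1$.
\end{prop}

Fix $k$, and let $\mathcal I$ be the set of Borel functions $\phi:\tor\to\{0,1\}$ with $\phi\circ H^k=\phi$. We must show that each of them is constant almost everywhere. Note that $\mathcal I$ is closed under composition with $H^{\pm1}$. Put $e=(1,0)$ and $K=4C\sum_{n\in\Z}\rho^{|n|}$.

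\begin{lemma}\label{lem:shift}
For every $\phi\in\mathcal I$ and $h\in\mathbb R$,
\[
\int|\phi(w+he)-\phi(w)|\d\mu(w)\le K|h|.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $z$ such that, for all $n\in\Z$, the distance from $y_n$ to the corners $\{0,1-\eta\}$ exceeds $C|h|\rho^{|n|}$. Each $y_n$ is uniformly distributed on $\mathbb T$, so $\mu(\Omega)\ge1-K|h|$. We will shadow each orbit from $\Omega$ by one which receives a single kick $he$ at time $0$.

Let $N$ be a positive multiple of $k$. Given $z\in\Omega$, let $t$ agree with the itinerary of $z$ for $|n|\le N$ and equal $a$ elsewhere. This sequence is admissible. With $g$ its Green's function, define
\[
y'_n=y_n-hg_n,\qquad z'_n=(y'_n-y'_{n-1},\,y'_n),\qquad \Phi(z)=z'_0.
\]
By the choice of $\Omega$, no corner is met in moving from $y_n$ to $y_n'$. So for $|n|\le N$ we have $\tau(y'_n)=t_n$ and $f(y'_n)=f(y_n)-h(t_n-2)g_n$. Together with (\ref{eq:rec}) this gives
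\[
y'_{n+1}-2y'_n+y'_{n-1}-f(y'_n)=h(Jg)_n=h\delta_n \pmod 1,
\]
that is, $z'_{n+1}=H(z'_n+h\delta_ne)$. Consequently
\begin{equation}\label{eq:kick}
z'_n=\begin{cases}H^n(\Phi(z))&\text{for } -N\le n\le0,\\ H^n(\Phi(z)+he)&\text{for } 0<n\le N.\end{cases}
\end{equation}

The displacement $\Phi(z)-z=-h(g_0-g_{-1},g_0)$ depends only on $t$, for which there are finitely many possibilities. Thus $\Phi$ is a piecewise translation. It is also injective: by (\ref{eq:kick}), the point $\Phi(z)$ determines $t_n=\tau(y'_n)$ for $|n|\le N$, hence the displacement, hence $z$. So $\Phi:\Omega\to\Phi(\Omega)$ preserves measure, and by (\ref{eq:kick}) the maps $z\mapsto z'_{\pm N}$ are measure-preserving injections of $\Omega$ into $\tor$, as are $z\mapsto z_{\pm N}$.

Since $\phi$ is $H^N$-invariant,
\[
\phi(\Phi(z)+he)=\phi(z'_N),\qquad \phi(\Phi(z))=\phi(z'_{-N}),\qquad \phi(z_N)=\phi(z_{-N}).
\]
Moreover $d(z'_{\pm N},z_{\pm N})\le r_N:=3C|h|\rho^{N-1}$. Hence, for any continuous $\psi$ with modulus of continuity $\omega$,
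\[
\int_{\Phi(\Omega)}|\phi(w+he)-\phi(w)|\d\mu(w)
\le\sum_{\pm}\int_\Omega|\phi(z'_{\pm N})-\phi(z_{\pm N})|\d\mu(z)
\le4\|\phi-\psi\|_{L^1}+2\omega(r_N).
\]
The complement of $\Phi(\Omega)$ contributes at most its measure, $1-\mu(\Omega)\le K|h|$. Now let $N\to\infty$, and then let $\psi\to\phi$ in $L^1$.
\end{proof}

Fix $\phi\in\mathcal I$ and put $\phi_n=\phi\circ H^{-n}\in\mathcal I$. Taking difference quotients in Lemma \ref{lem:shift} gives $|\int\phi_n\,\partial_x\psi\d\mu|\le K\|\psi\|_\infty$ for smooth $\psi$. By the Riesz representation theorem there are signed Borel measures $\sigma_n$, of total variation at most $K$, with
\begin{equation}\label{eq:sigma}
\int\psi\d\sigma_n=\int\phi_n\,\partial_x\psi\d\mu.
\end{equation}
This identity extends to Lipschitz $\psi$, since mollifications of $\psi$ converge uniformly and their derivatives converge in $L^1$. Let $\nu_n=(H^{-n})_*\sigma_n$ be the push-forward of $\sigma_n$ under $H^{-n}$.

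\begin{lemma}\label{lem:measures}
For all $n\in\Z$ we have the identity of measures $\nu_{n+1}+\nu_{n-1}=t_n(z)\,\nu_n$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth. The functions $\psi\circ H^{\pm1}$ are Lipschitz, so (\ref{eq:sigma}) applies to them. Using $H^{-1}(x,y)=(x-f(y-x),\,y-x)$, the chain rule and the invariance of $\mu$, we find
\begin{align}
\int\psi\circ H\d\sigma_{n-1}&=\int\phi_n\,(\partial_x\psi+\partial_y\psi)\d\mu,\label{eq:diag}\\
\int\psi\circ H^{-1}\d\sigma_{n+1}&=\int\phi_n\,\bigl((1+f'(y))\,\partial_x\psi-\partial_y\psi\bigr)\d\mu.\notag
\end{align}
The right-hand sides add up to $\int\phi_n\,\tau(y)\,\partial_x\psi\d\mu$. Since $B$ is an open arc, there are uniformly bounded smooth functions $\tau_j(y)$ converging to $\tau(y)$ at every point. They do not depend on $x$, so (\ref{eq:sigma}) gives $\int\phi_n\,\tau_j\,\partial_x\psi\d\mu=\int\tau_j\psi\d\sigma_n$. By dominated convergence on both sides, the same holds with $\tau$ in place of $\tau_j$. Therefore
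\[
(H^{-1})_*\sigma_{n+1}+H_*\sigma_{n-1}=\tau(y)\,\sigma_n.
\]
Pushing this forward under $H^{-n}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:erg}]
Each $\nu_n$ has total variation at most $K$, so $\nu=\sum\rho^{|n|}|\nu_n|$ is a finite measure. Let $v_n(z)$ be the density of $\nu_n$ with respect to $\nu$. For $\nu$-almost every $z$ we have $\sum\rho^{|n|}|v_n(z)|=1$ and, by Lemma \ref{lem:measures},
\[
v_{n+1}(z)+v_{n-1}(z)=t_n(z)v_n(z)\quad\text{for all } n.
\]
The measure $\nu$ may be singular, but Lemma \ref{lem:adm} holds at every point. Corollary \ref{cor:liouville} therefore gives $v_0=0$ $\nu$-almost everywhere, that is, $\sigma_0=0$. The same argument applied to $\phi_{-1}\in\mathcal I$ gives $\sigma_{-1}=0$. By (\ref{eq:sigma}) and (\ref{eq:diag}) with $n=0$, the distributions $\partial_x\phi$ and $\partial_x\phi+\partial_y\phi$ both vanish. Hence $\phi$ is constant almost everywhere.
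\end{proof}

\section{Establishing the Bernoulli Property}\label{sec:bern}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lyap}, Theorem \ref{thm:KS} applies to $H$. Let $X_1,\dots,X_k$ be one of the cycles it provides. The set $X_1$ has positive measure and is $H^k$-invariant, so it has full measure by Proposition \ref{prop:erg}. Thus $k=1$, and $H$ is Bernoulli on $\tor$.
\end{proof}

\section{Final Remarks}\label{sec:final}

The gap between the two intervals cannot be closed, because of the period three islands noted in \cite{MSW22}. Repeating the values $-\eta/3,\,-\eta/3,\,(1-\eta)/3$ gives a solution of (\ref{eq:rec}) with itinerary $-b,-b,a$. Near this orbit $H^3$ is affine, and its derivative has trace
\[
ab^2-a+2b\;=\;2+(b-1)\bigl(a(b+1)+2\bigr)\;=\;-2+(b+1)\bigl(2-a(1-b)\bigr).
\]
For $\frac13<\eta<\eta_*$ this lies in $(-2,2)$, so the orbit is surrounded by invariant ellipses and $H$ is not ergodic. Within $0<\eta<\frac12$, only the values $\eta=\frac13$ and $\eta=\eta_*$ are left undecided here. At both of them the orbit is parabolic and Lemma \ref{lem:gap} fails.

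The particular shape of $f$ matters only in Lemmas \ref{lem:adm} and \ref{lem:gap}. The rest of the proof uses that $f$ is continuous and piecewise linear, with continuity entering through the Lipschitz test functions in Lemma \ref{lem:measures}. The method gives no rate of mixing.

\end{document}
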